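\documentclass[letterpaper,12pt,oneside]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\re}{\operatorname{Re}}

\title{Short proofs of the identities and the zero--multiplicity formula for the $k$--generalized Fibonacci sequence with negative indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Garc\'ia, G\'omez and Luca found closed formulas for the $k$--generalized Fibonacci numbers with negative indices and deduced that, for $k\ge 4$, the sequence has exactly $k(k-1)/2$ zeros. We simplify both proofs. The formulas are read off from one geometric series. For the zeros, a short elementary argument separates the absolute values of the characteristic roots by a gap of order $k^{-3}$, in place of the exponentially small gap used before. With Matveev's theorem, this settles every $k>500$ without machine computation. As in the original proof, the odd $k<500$ are covered by an earlier published verification.
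\end{abstract}

\emph{Key words and phrases:} $k$--generalized Fibonacci sequence, zero--multiplicity, generating functions, root separation.

\emph{Mathematics Subject Classification 2020}: 11B39, 11J86

\section{Introduction}

Running the Fibonacci recurrence backwards only reproduces the Fibonacci numbers with alternating signs. For recurrences of higher order, the backward sequence looks quite different from the forward one, and it can be hard to decide where it vanishes.

Fix $k\ge 2$. The \emph{$k$--generalized Fibonacci sequence} $(F^{(k)}_n)_{n\in\mathbb Z}$ is determined by $F^{(k)}_{2-k}=\cdots=F^{(k)}_0=0$, $F^{(k)}_1=1$ and $F^{(k)}_n=F^{(k)}_{n-1}+\cdots+F^{(k)}_{n-k}$ for all $n\in\mathbb Z$. Its characteristic polynomial is
\[
\Psi_k(z)=z^k-z^{k-1}-\cdots-z-1 .
\]
The terms of positive index are positive. We collect the others in the sequence $H^{(k)}=(H_n)_{n\ge0}$, where $H_n:=F^{(k)}_{-n}$. Thus $H_0=\cdots=H_{k-2}=0$, $H_{k-1}=1$ and
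\begin{equation}\label{rec}
H_n+H_{n-1}+\cdots+H_{n-k+1}-H_{n-k}=0\qquad (n\ge k).
\end{equation}
Garc\'ia, G\'omez and Luca \cite{GGL22} evaluated $H_n$ as a binomial sum and determined all the zeros of $H^{(k)}$. The purpose of this paper is to give short proofs of these two results.

\section{The main results}

\subsection{Identities for $H^{(k)}$}

For integers $v\ge0$ and $w\ge-1$ we write, as in \cite{GGL22},
\[
\psi(v,w):=\binom vw+\binom{v+1}{w+1},
\]
where $\binom ab=0$ unless $0\le b\le a$. So $\psi(v,w)$ is a positive integer if $w\le v$ and is zero if $w>v$. Also, $\psi(v,-1)=1$.

\begin{theorem}[{\cite[Theorem 1]{GGL22}}]\label{T1}
The following hold for every $k\ge2$.
\begin{enumerate}
\item[$(i)$] If $0\le m\le r\le k-2$, then $H_{mk+r}=0$.
\item[$(ii)$] If $1\le m\le k-1$, then $H_{mk-1}=2^{m-1}$.
\item[$(iii)$] If $0\le r<m\le k-1$, then $H_{mk+r}=(-1)^{r+1}\psi(m-1,r)\,2^{m-r-2}$.
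\item[$(iv)$] If $-1\le r\le k-2$ and $m\ge k-1$, then
\[
H_{mk+r}=\sum_{i=0}^{l}(-1)^{ik+r+1}\psi(m-i-1,ik+r)\,2^{m-i(k+1)-r-2},
\]
with $l=m-1$ for $k=2$ and $l=\lfloor m/(k-1)\rfloor$ for $k>2$.
\end{enumerate}
\end{theorem}

The proof in \cite{GGL22} arranges the terms in a list of matrices and proceeds through five lemmas and several nested inductions. We obtain all four items at once from the generating function. This device is standard. In particular, Mane \cite[Section 3.1]{Mane} expands the same geometric series, with an extra variable, to find the $k$--generalized Fibonacci polynomials that vanish identically, and items $(i)$ and $(ii)$ can be seen in his expansion.

\subsection{Zero--multiplicity for $H^{(k)}$}

The \emph{Skolem problem} for $H^{(k)}$ asks for the set $\mathcal Z(H^{(k)}):=\{n\ge0: H_n=0\}$, whose cardinality is the \emph{zero--multiplicity} of the sequence. By item $(i)$, this set contains
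\[
\mathcal A:=\{mk+r:\ 0\le m\le r\le k-2\},
\]
which has $k(k-1)/2$ elements. For $k=3$ there is also the zero $H_{17}=0$. In \cite{GGL20}, Garc\'ia, G\'omez and Luca showed with the aid of a computer that
\begin{equation}\label{small}
\#\mathcal Z(H^{(k)})=k(k-1)/2\qquad\text{for}\quad 4\le k\le 500,
\end{equation}
and conjectured the same formula for $k>500$. They proved their conjecture in \cite{GGL22}.

\begin{theorem}[\cite{GGL22}]\label{T2}
If $k\ge4$, then $\mathcal Z(H^{(k)})=\mathcal A$. In particular, the zero--multiplicity of $H^{(k)}$ is $k(k-1)/2$.
\end{theorem}

The difficult case is that of odd $k$. There the proof in \cite{GGL22} compares two bounds for a zero $n\notin\mathcal A$. The lower bound is $2$--adic and has size $2^{k/2}$. The upper bound comes from a linear form in logarithms and from the main theorem of a separate paper \cite{GGLsep}, by which roots of $\Psi_k$ with $|\alpha|<|\beta|$ satisfy
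\[
\left|\frac{\beta}{\alpha}\right|>1+\frac1{10k^{9.6}(\pi/e)^k}.
\]
(This inequality is also the one quoted in recent work on $k$--generalized Lucas numbers \cite{MBP}.) The resulting upper bound is exponential in $k$. The comparison leaves the range $501\le k\le789$, which is then removed by two further rounds of computation.

Our new ingredient is Lemma~\ref{sep} below, which gives $|\beta/\alpha|>1+1/(4k^3)$ in a few lines. The upper bound becomes polynomial in $k$, so neither \cite{GGLsep} nor the further computations are needed. We keep the sign argument for even $k$ and the $2$--adic argument of \cite{GGL22}, as well as the linear form introduced in \cite{GGL20}, and we give these steps in full. Apart from classical facts, we quote only Matveev's theorem and the verification \eqref{small} for odd $k$. Both are also inputs to the original proof, and we do not reprove them.

\section{Preliminary results}

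By \eqref{rec} and the initial values, $-\Psi_k(x)\sum_{n\ge0}H_nx^n=x^{k-1}$. Since
\begin{equation}\label{tri}
(x-1)\Psi_k(x)=1-x^k(2-x),
\end{equation}
we have
\begin{equation}\label{gf}
\sum_{n\ge0}H_nx^n=-\frac{x^{k-1}}{\Psi_k(x)}=\frac{x^{k-1}(1-x)}{1-x^k(2-x)}.
\end{equation}
This is all that Theorem~\ref{T1} requires. For the rest of the section we assume $k\ge5$ and put
\[
\eta:=\exp\left(-\frac1{4k^3}\right).
\]

\begin{lemma}\label{sep}
Let $\alpha\neq\beta$ be solutions of $z^k(2-z)=1$ with $|\alpha|\le|\beta|\le1$. Then
\begin{enumerate}
\item[$(a)$] $|1-\alpha/\beta|\ge 2/k$;
\item[$(b)$] $|\alpha/\beta|<\eta$, unless $\beta=\bar\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Put $u=\alpha/\beta$. Then $u^k=(2-\beta)/(2-\alpha)$, so
\[
1+u+\cdots+u^{k-1}=\frac{u^k-1}{u-1}=\frac{\beta}{2-\alpha},
\]
which has absolute value at most $1$. As $|u|\le1$, we have $|1-u^j|\le j|1-u|$. Therefore
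\[
k-1\le\Bigl|\sum_{j=0}^{k-1}(1-u^j)\Bigr|\le\frac{k(k-1)}2\,|1-u|.
\]

$(b)$ We make quantitative the familiar remark that the absolute value of a solution determines its real part. Put $\rho=|\alpha|^2$ and $\sigma=|\beta|^2$, and write $\rho/\sigma=1-\varepsilon$ with $0\le\varepsilon<1$. Every solution $z$ satisfies $|z|^{-2k}=|2-z|^2=4-4\re z+|z|^2$. Hence $\sigma^{-k}\le\rho^{-k}\le9$ and
\[
4(\re\beta-\re\alpha)=(\sigma-\rho)+(\rho^{-k}-\sigma^{-k}).
\]
Here $0\le\sigma-\rho\le\varepsilon$ and $0\le\rho^{-k}-\sigma^{-k}=\rho^{-k}\bigl(1-(1-\varepsilon)^k\bigr)\le9k\varepsilon$.

If $\beta\ne\bar\alpha$, then $(a)$ applies to both pairs $(\alpha,\beta)$ and $(\bar\alpha,\beta)$. Using $\beta^2=2\beta\re\beta-\sigma$, we get
\begin{align*}
\frac{4\sigma}{k^2}\le\bigl|(\beta-\alpha)(\beta-\bar\alpha)\bigr|
&=\bigl|2\beta(\re\beta-\re\alpha)-(\sigma-\rho)\bigr|\\
&\le\frac{(9k+1)\varepsilon}{2}+\varepsilon\le5k\varepsilon.
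\end{align*}
Since $\sigma\ge9^{-1/5}>5/8$, it follows that $\varepsilon>1/(2k^3)$. Thus $|\alpha/\beta|=(1-\varepsilon)^{1/2}\le e^{-\varepsilon/2}<\eta$.
\end{proof}

It is classical that $\Psi_k$ is irreducible over $\mathbb Q$, that it has a real root $\alpha_1\in(1,2)$, and that its other roots $\alpha_2,\dots,\alpha_k$ lie in the open unit disk (see \cite{Miles,Wolfram}). By \eqref{tri}, the solutions of $z^k(2-z)=1$ are these roots and $z=1$. Taking $\beta=1$ in Lemma~\ref{sep} gives
\begin{equation}\label{one}
|1-\alpha_i|\ge2/k\qquad\text{and}\qquad|\alpha_i|<\eta\qquad(2\le i\le k).
\end{equation}
Next we recall the Binet--type formula, with the bounds on its coefficients that we need.

\begin{lemma}\label{binet}
Let $f_k(z):=(z-1)/((k+1)z-2k)$. Then
\[
H_n=\sum_{i=1}^kf_k(\alpha_i)\,\alpha_i^{-(n+1)}\qquad(n\ge0).
\]
Moreover, $\sum_{i=1}^k|f_k(\alpha_i)|\le5$, and $|f_k(\alpha_i)|\ge1/(2k^2)$ for $2\le i\le k$.
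\end{lemma}

\begin{proof}
Differentiating \eqref{tri} shows that $\alpha_i^{k-1}/\Psi_k'(\alpha_i)=f_k(\alpha_i)$. Hence
\[
\frac{x^{k-1}}{\Psi_k(x)}=\sum_{i=1}^k\frac{f_k(\alpha_i)}{x-\alpha_i}.
\]
Expanding at $x=0$ and comparing with \eqref{gf} gives the formula for $H_n$. Multiplying by $x$ and letting $x\to\infty$ gives $\sum_if_k(\alpha_i)=1$. For $i\ge2$, we deduce from \eqref{one} that
\[
\frac1{2k^2}\le\frac{2/k}{3k+1}\le|f_k(\alpha_i)|\le\frac2{k-1}.
\]
So $\sum_{i\ge2}|f_k(\alpha_i)|\le2$, and consequently $|f_k(\alpha_1)|\le3$.
\end{proof}

Let $h$ denote the absolute logarithmic height. Conjugate numbers have the same height, and
\[
h(xy^{\pm1})\le h(x)+h(y),\qquad h(x\pm y)\le h(x)+h(y)+\log2 .
\]
We use Matveev's theorem \cite{Matveev} in the form given in \cite[Theorem 9.4]{BMS}, for two algebraic numbers. The constant there is $3\cdot30^6\cdot3^{5.5}<10^{12}$.

\begin{lemma}[Matveev]\label{mat}
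Let $\gamma_1,\gamma_2$ be nonzero elements of a number field $\mathbb K\subset\mathbb C$ of degree $D$, and let $A_j\ge\max\{Dh(\gamma_j),|\log\gamma_j|,0.16\}$ for $j=1,2$. Let $b_1,b_2$ be integers and $B=\max\{|b_1|,|b_2|\}$. If $\Lambda=\gamma_1^{b_1}\gamma_2^{b_2}-1$ is not zero, then
\[
\log|\Lambda|>-10^{12}D^2(1+\log D)(1+\log 2B)A_1A_2 .
\]
\end{lemma}

\section{Proof of Theorem \ref{T1}}

For $v\ge0$, the binomial theorem gives
\[
(1-x)(2-x)^v=\frac{(2-x)^{v+1}-x(2-x)^v}{2}=\sum_{w=-1}^{v}(-1)^{w+1}\psi(v,w)\,2^{v-w-1}x^{w+1}.
\]
Expanding \eqref{gf} as a geometric series, we therefore find
\begin{align*}
\sum_{n\ge0}H_nx^n&=\sum_{v\ge0}x^{(v+1)k-1}(1-x)(2-x)^v\\
&=\sum_{v\ge0}\ \sum_{w=-1}^{v}(-1)^{w+1}\psi(v,w)\,2^{v-w-1}x^{(v+1)k+w}.
\end{align*}
Each $n\ge0$ can be written uniquely as $n=mk+r$ with $m\ge0$ and $-1\le r\le k-2$. The solutions of $(v+1)k+w=n$ with $-1\le w\le v$ are
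\[
(v,w)=(m-i-1,\,ik+r),\qquad 0\le i\le L:=\left\lfloor\frac{m-r-1}{k+1}\right\rfloor .
\]
All of them have $v\ge0$, because $v=w=-1$ would give $n=-1$. Hence
\begin{equation}\label{master}
H_{mk+r}=\sum_{i=0}^{L}(-1)^{ik+r+1}\psi(m-i-1,ik+r)\,2^{m-i(k+1)-r-2},
\end{equation}
and every value of $\psi$ in this sum is a positive integer.

In item $(i)$ we have $L<0$, so the sum is empty. In items $(ii)$ and $(iii)$ we have $L=0$, and the single term is the stated one. In item $(iv)$ we have $L\le\lfloor m/(k+1)\rfloor\le l\le m-1$. The terms with $L<i\le l$ vanish, since for them $0\le m-i-1<ik+r$. So $(iv)$ is also \eqref{master}. \qed

\section{Proof of Theorem \ref{T2}}

Let $n=mk+r\ge0$ and $L$ be as above, and assume that $n\notin\mathcal A$. This means that $m>r$, so $L\ge0$ and the sum \eqref{master} is not empty. We have to show that $H_n\ne0$.

\subsection{Case $k$ even}

All terms of \eqref{master} are nonzero and have the sign $(-1)^{r+1}$. Hence $H_n\ne0$.

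\subsection{Case $k$ odd}

For $k\le500$, the claim follows from \eqref{small} and the inclusion $\mathcal A\subseteq\mathcal Z(H^{(k)})$. Suppose then that $k>500$ and $H_n=0$, and put $N:=n+1$.

\subsubsection{A lower bound for $N$}

A sum with a single nonzero term cannot vanish, so $L\ge1$. The exponent of $2$ displayed in \eqref{master} drops by $k+1$ from each term to the next. Dividing by the last of these powers of $2$, we see that
\[
2^{k+1}\mid\psi(v,w),\qquad\text{where}\quad(v,w)=(m-L-1,\,Lk+r).
\]
Here $1\le w\le v<m$, and
\[
(w+1)\,\psi(v,w)=(v+w+2)\binom vw .
\]
By Kummer's theorem \cite{Kummer}, the exponent of $2$ in $\binom vw$ is the number of carries in the binary addition of $w$ and $v-w$, which is at most $\log_2v$. Thus $2^{k+1}\le(v+w+2)\,v<2m^2$, and so
\begin{equation}\label{lower}
N\ge m>2^{k/2}.
\end{equation}

\subsubsection{An upper bound for $N$}

Let $\alpha$ be a root of $\Psi_k$ of least absolute value. It is not real, since $z^k(2-z)<0$ for $z<0$ and $\Psi_k(z)<0$ for $0\le z\le1$. Every root $\beta\ne\alpha,\bar\alpha$ of $\Psi_k$ satisfies $|\alpha/\beta|<\eta$. This follows from Lemma~\ref{sep}$(b)$ if $|\beta|<1$, and from \eqref{one} if $\beta=\alpha_1$. Put
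\[
\gamma_1:=-\frac{f_k(\bar\alpha)}{f_k(\alpha)},\qquad\gamma_2:=\frac{\alpha}{\bar\alpha},\qquad\Lambda:=\gamma_1\gamma_2^N-1 .
\]
Dividing the equation $H_n=0$ by $f_k(\alpha)\alpha^{-N}$ and using Lemma~\ref{binet}, we obtain
\begin{equation}\label{Lambda}
|\Lambda|=\Biggl|\sum_{\beta\ne\alpha,\bar\alpha}\frac{f_k(\beta)}{f_k(\alpha)}\left(\frac\alpha\beta\right)^{N}\Biggr|\le10k^2\eta^N .
\end{equation}
We claim that
\begin{equation}\label{claim}
\log\bigl(10k^2\eta^N\bigr)>-10^{12}k^9\log N .
\end{equation}

Suppose first that $\Lambda=0$. Since $\Psi_k$ is irreducible, some automorphism of its splitting field sends $\bar\alpha$ to $\alpha_1$. It sends $\alpha$ to some $\alpha_i$ with $i\ge2$. Applying it to $\gamma_1\gamma_2^N=1$, and using Lemma~\ref{binet} and \eqref{one}, we get
\[
1=\left|\frac{f_k(\alpha_1)}{f_k(\alpha_i)}\right|\left|\frac{\alpha_i}{\alpha_1}\right|^N\le10k^2\eta^N,
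\]
which implies \eqref{claim}.

Suppose now that $\Lambda\ne0$. We apply Lemma~\ref{mat} in $\mathbb K=\mathbb Q(\alpha,\bar\alpha)$, with $D\le k^2$ and $B=N$. We have $h(\alpha)=(\log\alpha_1)/k<1/k$, and so
\[
h(f_k(\alpha))\le2h(\alpha)+\log\bigl(8k(k+1)\bigr)<3\log k .
\]
Hence $h(\gamma_1)<6\log k<k$ and $h(\gamma_2)<2/k$. Also $|\gamma_j|=1$, so the principal logarithms satisfy $|\log\gamma_j|\le\pi$. We may therefore take $A_1=k^3$ and $A_2=2k$, which gives
\[
\log|\Lambda|>-2\cdot10^{12}k^8(1+2\log k)(1+\log2N)>-10^{12}k^9\log N .
\]
The last step uses $1+\log2N<2\log N$ and $4(1+2\log k)<k$. Together with \eqref{Lambda}, this proves \eqref{claim}.

By \eqref{lower} we have $10k^2<N$, so \eqref{claim} yields $N/(4k^3)<(1+10^{12}k^9)\log N$. Since $k^5>500^5>5\cdot10^{12}$, we conclude that
\begin{equation}\label{upper}
\frac{N}{\log N}<5\cdot10^{12}k^{12}<k^{17}.
\end{equation}

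\subsubsection{Comparison of the bounds and conclusion}

The function $x/\log x$ increases for $x>e$. So \eqref{lower} and \eqref{upper} give
\[
\frac{2^{k/2}}{k}<\frac N{\log N}<k^{17},
\]
and hence $k/\log_2k<36$. But for $k>500$ we have $k/\log_2k>500/9>55$. This contradiction proves Theorem~\ref{T2}. \qed

\end{document}
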